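\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\boxx}{\overline{\square}}
\newcommand{\ul}{\underline}
\newcommand{\Zltr}{\Lambda_{\mathrm{ltr}}}
\newcommand{\Ztr}{\Lambda_{\mathrm{tr}}}
\newcommand{\ldmeff}{\mathbf{logDM}^{\mathrm{eff}}(k,\Lambda)}
\newcommand{\ldmeffprop}{\mathbf{logDM}^{\mathrm{eff}}_{\mathrm{prop}}(k,\Lambda)}
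\newcommand{\ldaeff}{\mathbf{logDA}^{\mathrm{eff}}(k,\Lambda)}
\newcommand{\dmeff}{\mathbf{DM}^{\mathrm{eff}}(k,\Lambda)}
\newcommand{\daeff}{\mathbf{DA}^{\mathrm{eff}}(k,\Lambda)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lCor}{lCor}
\DeclareMathOperator{\Cor}{Cor}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} \textit{#2}}

\title[Logarithmic motives and Voevodsky's motives]{A short proof of the comparison between logarithmic motives and Voevodsky's motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field with resolution of singularities, a theorem of Binda, Park, and {\O}stv{\ae}r identifies Voevodsky's effective motives with the $\A^1$-local effective logarithmic motives, and also with the subcategory generated by proper log smooth schemes. We give a short proof that starts from the construction of the two categories. It uses no logarithmic Thom motives or Gysin triangles, no singular functor, and none of Voevodsky's theorems on homotopy invariant sheaves with transfers. Along the way we show that forgetting log transfers preserves and detects motivic equivalences.
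\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Binda, Park, and {\O}stv{\ae}r \cite{BPO} introduced the category $\ldmeff$ of effective log motives over a field $k$. It is built like Voevodsky's category $\dmeff$, from finite log correspondences, the dividing Nisnevich topology, and the interval $\boxx=(\PP^1,\infty)$. Unlike $\dmeff$, it represents theories that are not $\A^1$-invariant, such as Hodge cohomology. Passing from a log scheme $Y$ to its interior $Y^\circ=Y-\partial Y$ gives an adjunction
\[
\omega_\sharp:\ldmeff\rightleftarrows\dmeff:R\omega^*,
\qquad \omega_\sharp M(Y)=M(Y^\circ).
\]
A log motive $E$ is \emph{$\A^1$-local} if $\hom(M(Y)[i],E)\to\hom(M(Y\times\A^1)[i],E)$ is bijective for all $Y$ and $i$. Let $\ldmeffprop$ be the localizing subcategory generated by the motives of the proper objects of $lSm/k$. We prove the following comparison theorem, which comprises Theorems 8.2.11, 8.2.13, 8.2.16, and 8.2.17 of \cite{BPO}.

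\begin{thm}\label{main}
Let $k$ be a perfect field and $\Lambda$ a commutative ring. In \textup{(2)} and \textup{(3)}, suppose that $k$ admits resolution of singularities.
\begin{enumerate}
\item \textup{($\A^1$-local objects)} The functor $R\omega^*$ is fully faithful, and its essential image consists of the $\A^1$-local objects.
\item \textup{(Proper log schemes)} If $X\in lSm/k$ is proper, then the unit $M(X)\to R\omega^*M(X^\circ)$ is an isomorphism. Hence, for all $Y\in lSm/k$ and $i\in\Z$,
\[
\hom_{\ldmeff}(M(Y)[i],M(X))\cong\hom_{\dmeff}(M(Y^\circ)[i],M(X^\circ)).
\]
\item \textup{(Generators)} The functor $R\omega^*$ induces an equivalence
\[
\dmeff\simeq\ldmeffprop.
\]
\end{enumerate}
\end{thm}

Resolution of singularities has the same meaning as in \cite{BPO}, see Definition \ref{ros}. It forces $k$ to be perfect.

\subsection{Outline of the paper}
Part (1) follows from excision. The substance of the theorem is (2), and our plan is to check it on presheaves, locally for the topology $\tau$ obtained by adding blow-ups in the boundary to the dividing Nisnevich covers. After recalling the definitions in Section \ref{sec:recall}, we proceed in three steps.

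\begin{itemize}
\item (Blow-ups) A blow-up with smooth center in the boundary does not change the motive. In Section \ref{sec:properties} we deduce this from the substitution $y=xz$ and projection from a point. It follows that $\tau$-local isomorphisms of presheaves without transfers are motivic equivalences.
\item (Covers of the interior) A Nisnevich cover of $Y^\circ$ splits $\tau$-locally on $Y$. In Section \ref{sec:topology} we see this by rescaling one polynomial. Consequently $\omega^*$ need not be derived.
\item (Transfers) Whether a morphism is a motivic equivalence can be tested after forgetting log transfers. In Section \ref{sec:transfers} we prove this with a scaling homotopy.
\end{itemize}

For $X$ smooth and proper, $\Zltr(X)\to\omega^*\Ztr(X)$ is a $\tau$-local isomorphism by flattening, and (2) follows for $X$. In Section \ref{sec:comparison} we reduce the general case to this one.

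\subsection{Relationship with earlier work}
The proof in \cite{BPO} uses a singular functor for a weak interval (\S6), a toric analysis of blow-ups (\S7.2), and logarithmic Thom motives and Gysin triangles (\S\S7.4--7.5). It also extends Voevodsky's theory of homotopy invariant presheaves with transfers to complements of normal crossing divisors (\S8.1). From \cite{BPO} we take only the construction of the categories and functors, summarized in Section \ref{sec:recall}. We use nothing from \S\S6--9 of that work.

The closest later work is that of Park \cite{Par25}, who proves the analogous theorem for motivic spectra, without transfers. The strategy of showing that $\omega^*$ preserves equivalences once blow-ups are inverted is his. He treats Nisnevich squares by compactifying them, and relies on the blow-up squares, the Gysin isomorphism, and the blow-up invariance of \cite[Theorems 7.3.3, 7.5.4, 7.6.7]{BPO}. Here Proposition \ref{blowup} and Lemma \ref{covers} do this work.

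Several other ingredients have predecessors. Lemma \ref{excision} is the \'etale neighborhood argument of Morel--Voevodsky \cite[\S3, Lemma 2.28]{MV}. Proposition \ref{blowup} is \cite[Theorem 7.2.10]{BPO} with a shorter proof. Its first step is related to the surface case \cite[Proposition 7.2.5]{BPO}, and its second step appears in Kelly--Saito \cite[Lemma 10]{KS}. Lemma \ref{covers} is known for modulus pairs by Kelly--Miyazaki \cite{KM}. The use of flattening comes from \cite[Proposition 8.2.1]{BPO}. The argument for (1) is known in neighboring settings, see \cite{Par22}, \cite[\S13]{Shu}, and \cite{Che}.

We have not found the results of Section \ref{sec:transfers} in the literature. At the corresponding point, the proof of \cite[Proposition 8.2.1]{BPO} applies the formula for a calculus of right fractions to admissible blow-ups in $lCor/k$. The right Ore condition is verified there for morphisms of log schemes, but Example \ref{ore} shows that it fails for log correspondences. Theorem \ref{forget} removes the need for it.

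\subsection{Notations and terminology}
Schemes and log schemes are separated and of finite type over $k$, and log structures are Zariski. Presheaves take values in $\Lambda$-modules, and complexes are unbounded.

\medskip
\begin{tabular}{l|l}
$k$, $\Lambda$ & a perfect field, a commutative ring\\
$Sm/k$, $lSm/k$ & smooth schemes, log smooth fs log schemes\\
$Cor/k$, $lCor/k$ & the same objects with finite (log) correspondences\\
$\ul{Y}$, $Y^\circ$, $\partial Y$ & underlying scheme, locus of trivial log structure, its complement\\
$\A_\N$, $\boxx$ & $\A^1$ with boundary $0$, $\PP^1$ with boundary $\infty$\\
$\Lambda(-)$, $\Ztr(-)$, $\Zltr(-)$ & representable presheaves without and with (log) transfers
\end{tabular}

\section{A recollection on logarithmic motives}\label{sec:recall}

This section collects the definitions behind Theorem \ref{main} and their formal consequences.

\subsection{Log schemes and finite log correspondences}
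Let $Y\in lSm/k$. By Kato \cite[(4.1), (8.3), (11.6)]{Kat}, the scheme $\ul Y$ is normal, and $\cM_Y$ is the sheaf of functions that are invertible on the dense smooth open subscheme $Y^\circ$. Thus a morphism $T\to Y$ in $lSm/k$ is a morphism of schemes carrying $T^\circ$ into $Y^\circ$, and it is determined by its restriction to $T^\circ$.

We call $Y$ \emph{snc} if Zariski locally it has \emph{coordinates}, that is, a strict \'etale morphism to some $\A_\N^r\times\A^s$. The first $r$ coordinates are the \emph{boundary coordinates}. The blow-up of an snc log scheme along an intersection of boundary components is a log blow-up. By Nizio{\l} \cite[Theorem 5.10]{Niz}, every $Y\in lSm/k$ has a log blow-up that is snc. Log blow-ups do not change the interior.

\begin{df}
Let $Y$ be snc, and let $Z\subset\partial Y$ be a closed subscheme that is locally cut out by part of a system of coordinates. The blow-up of $\ul Y$ along $Z$, with interior $Y^\circ$, is an snc log scheme $Y'$. We call $Y'\to Y$ a \emph{smooth blow-up}.
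\end{df}

\begin{df}[{\cite[Definition 7.6.3]{BPO}}]\label{ros}
We say that $k$ \emph{admits resolution of singularities} if the following hold.
\begin{enumerate}
\item[(R1)] Every integral scheme receives a proper birational morphism from a smooth scheme.
\item[(R2)] Let $Y$ be connected and snc, let $S$ be integral, and let $S\to\ul Y$ be proper and an isomorphism over $Y^\circ$. Then there is a finite composite of smooth blow-ups $Y'\to Y$ such that $\ul{Y'}\to\ul Y$ factors through $S$.
\end{enumerate}
\end{df}

\begin{df}[{\cite[\S\S2.1, 2.3]{BPO}}]
Let $T,Y\in lSm/k$, and let $W$ be a prime finite correspondence from $T^\circ$ to $Y^\circ$. Write $\widetilde W$ for the normalization of $\ul T$ in the function field of $W$, with the log structure pulled back from $T$. We call $W$ \emph{logarithmic} if the rational map $\widetilde W\dashrightarrow Y$ extends to a morphism of log schemes. In that case each local section of $\cM_Y$ becomes, locally on $\widetilde W$, a unit times a section of $\cM_T$. The logarithmic primes span a subgroup $\lCor(T,Y)\subset\Cor(T^\circ,Y^\circ)$. These subgroups are closed under composition and define $lCor/k$.
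\end{df}

The closure of a logarithmic $W$ in $\ul T\times\ul Y$ is the image of $\widetilde W$. It is therefore finite over $\ul T$ with normalization $\widetilde W$, which recovers the formulation in \cite{BPO}. We use three consequences of the definition.
\begin{enumerate}
\item[(C1)] If $Y$ has trivial log structure, then $W$ is logarithmic if and only if its closure is finite over $\ul T$.
\item[(C2)] An effective correspondence lies in $\lCor(T,Y\times Z)$ if and only if its two projections lie in $\lCor(T,Y)$ and $\lCor(T,Z)$. For the ``if'' part, note that $\widetilde W$ maps strictly to $\widetilde{W_1}$ when $W_1$ is the image of a prime $W$.
\item[(C3)] Let $\xi\in T$. After replacing $T$ by a strict Nisnevich neighborhood of $\xi$ and $W$ by any of the resulting components, $\widetilde W$ has a single point over $\xi$. Indeed, normalization commutes with \'etale base change, and a finite algebra over a henselian local ring is a product of local rings. Every neighborhood of this point contains the preimage of a neighborhood of $\xi$.
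\end{enumerate}

\subsection{Triangulated categories of motives}
Let $\cC$ be one of $lSm/k$, $lCor/k$, $Sm/k$, $Cor/k$. In the first two cases we use the dividing Nisnevich topology and $I=\boxx$. In the last two we use the Nisnevich topology and $I=\A^1$. Presheaves on $lCor/k$ and $Cor/k$ are additive. A complex of presheaves $E$ \emph{inverts} a morphism $f$ of $\cC$ if $E(f)$ is a quasi-isomorphism.

\begin{df}
In the derived category of presheaves on $\cC$, consider the localizing subcategory generated by the complexes with acyclic sheafification and by the cones of the maps represented by the projections $Y\times I\to Y$. Its objects are called \emph{negligible}. An \emph{equivalence} is a morphism with negligible cone. A complex is \emph{local} if, after forgetting any transfers, it satisfies hyperdescent and inverts the projections.
\end{df}

We need the following features of the construction in \cite[\S\S4.3, 5.2]{BPO}.
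\begin{enumerate}
\item[(M1)] The Verdier quotients by the negligible complexes are, respectively,
\[
\ldaeff,\quad\ldmeff,\quad\daeff,\quad\dmeff.
\]
The local complexes form the right orthogonal of the negligible ones, and every complex admits an equivalence to a local one. In particular, a morphism of $\cC$ is an equivalence if and only if all local complexes invert it.
\item[(M2)] Local complexes on $lSm/k$ invert log blow-ups and take strict Nisnevich distinguished squares to homotopy cartesian squares. If a morphism $f$ of $lSm/k$ is an equivalence, then so is $f\times Z$ for every $Z$.
\item[(M3)] Adding transfers gives triangulated functors $\ldaeff\to\ldmeff$ and $\daeff\to\dmeff$ that send $M(Y)$ to $M(Y)$.
\item[(M4)] With or without transfers, let $\omega_\sharp$ be restriction to schemes with trivial log structure, and put $\omega^*G(Y)=G(Y^\circ)$. Both functors are exact and preserve sums, and $\omega_\sharp$ is left adjoint to $\omega^*$. The functor $\omega_\sharp$ preserves negligible complexes, so $\omega^*$ preserves local ones. For local $G$ we have $R\omega^*G=\omega^*G$.
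\end{enumerate}
We also need a classical fact about the Nisnevich topology.
\begin{enumerate}
\item[(M5)] A complex on $Sm/k$ satisfies hyperdescent if and only if it is acyclic on $\emptyset$ and takes Nisnevich distinguished squares to homotopy cartesian squares \cite[Theorem 3.3.2]{CD}. The bounded complexes represented by these squares have acyclic sheafification, also with transfers \cite[\S10.3]{CD}. Hence the negligible complexes on $Sm/k$ or $Cor/k$ are generated by the \emph{presheaves} with zero sheafification and the cones of the projections.
\end{enumerate}

Unless transfers are mentioned, the words negligible, equivalence, and local refer to $lSm/k$.

\begin{lem}\label{formal}
Let $F$ and $G$ be presheaves on $lSm/k$.
\begin{enumerate}
\item If $F$ has a left resolution by negligible presheaves, or is a filtered colimit of such presheaves, then $F$ is negligible.
\item For any map $h\colon\Lambda(\boxx)\otimes F\to G$, the restrictions $h_0,h_1\colon F\to G$ along $0,1\in\boxx$ agree in $\ldaeff$.
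\end{enumerate}
\end{lem}
\begin{proof}
(1) A left resolution is the homotopy colimit of its brutal truncations. A filtered colimit has a left resolution by direct sums of its terms.

(2) Let $J$ be the kernel of $\Lambda(\boxx)\to\Lambda$. Its values are free modules, and each $J\otimes\Lambda(Y)$ is negligible. Resolving $F$ by sums of representables, we see from (1) that $J\otimes F$ is negligible. So $\Lambda(\boxx)\otimes F\to F$ is an equivalence, and its two sections agree in $\ldaeff$.
\end{proof}

\begin{const}\label{scaling}
Let $U\in Sm/k$ and $T\in lSm/k$. A function $a\in\cO(T^\circ)$ acts on morphisms and finite correspondences $W\colon T^\circ\to U\times\A^1$ by multiplying the last coordinate. On cycles, $aW$ is the push-forward of $W$ along $(t,u,x)\mapsto(t,u,a(t)x)$. This action is natural in $T$ and does not change the projection to $U$. Since $\hom(T,\boxx)\subset\cO(T^\circ)$, we obtain the \emph{scaling homotopy}
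\[
h\colon\Lambda(\boxx)\otimes\omega^*\Ztr(U\times\A^1)\to\omega^*\Ztr(U\times\A^1),
\]
and likewise for $\omega^*\Lambda(U\times\A^1)$. The map $h_1$ is the identity, and $h_0$ is the projection followed by the zero section.
\end{const}

\section{Properties of logarithmic motives}\label{sec:properties}

In this section we show that smooth blow-ups are equivalences. Resolution of singularities plays no role here.

\subsection{Excision}
Let $E$ be a local complex and $g\colon Y'\to Y$ a morphism in $lSm/k$. Suppose that $Y$ has an open cover such that $E$ inverts the base change of $g$ to every open subset of every member. Then $E$ inverts $g$, by Mayer--Vietoris and induction on the size of a finite subcover. This is the sense in which we argue Zariski locally below. For example, a Zariski locally trivial $\boxx$-bundle is an equivalence.

\begin{lem}\label{excision}
Let $S=\A_\N\times\A^q$ with origin $o$, and let $f\colon S'\to S$ be a morphism in $lSm/k$ that is an isomorphism over $S-o$. Let $E$ be a local complex that inverts $f\times Z$ for all $Z\in lSm/k$. If $B\in lSm/k$ and $Y\to S\times B$ is strict \'etale, then $E$ inverts $Y\times_SS'\to Y$.
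\end{lem}
\begin{proof}
For $V$ strict \'etale over $S\times B$, let $C(V)$ be the cone of $E(V)\to E(V\times_SS')$. It is acyclic if $V$ lies over $S-o$. By (M2), $C$ therefore inverts every $V_1\to V$ that is an isomorphism over $o$.

The fiber of $\ul Y$ over $o$ is \'etale over $\ul B$. Let $Z$ be this fiber with the log structure pulled back from $B$. The fiber of $Y\times_{S\times B}(S\times Z)$ over $o$ is $\ul Z\times_{\ul B}\ul Z$, in which the diagonal is open. Remove the rest of this fiber, and call the result $V$. Both $V\to Y$ and $V\to S\times Z$ are isomorphisms over $o$. Hence $C(Y)\simeq C(V)\simeq C(S\times Z)\simeq0$.
\end{proof}

\subsection{Invariance under smooth blow-ups}

\begin{prop}\label{blowup}
Every smooth blow-up is an equivalence.
\end{prop}
\begin{proof}
For $q\geq1$, let $(\PP^q,H)$ be projective space with the hyperplane at infinity as boundary. Let $f_q$ be the smooth blow-up of the origin in $\A_\N\times\A^q$.

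\step{1}{If $(\PP^q,H)\to\Spec k$ is an equivalence, then so is $f_q$.}
Let $\Gamma\subset\A^1\times\PP^q\times\PP^q$ be the closure of
\[
\Gamma^\circ=\{(x,y,z)\in\Gm\times\A^q\times\A^q:\ y=xz\}.
\]
In homogeneous coordinates, $z=[xy_0:y_1:\dots:y_q]$ and $y=[z_0:xz_1:\dots:xz_q]$. The closure of the graph of a rational map to $\PP^q$ is the blow-up of its base ideal. So the projection $u$ of $\Gamma$ to $(x,y)$ is the blow-up of the origin, and the projection $v$ to $(x,z)$ is the blow-up of $\{0\}\times H$. Under both maps the preimage of $\Gm\times\A^q$ is $\Gamma^\circ$. We obtain two morphisms
\[
u,v\colon\Gamma\to\A_\N\times(\PP^q,H)
\]
of log schemes over $\A_\N$, and $v$ is a log blow-up. By hypothesis the target is equivalent to $\A_\N$. Hence $\Gamma\to\A_\N$ is an equivalence, and so is $u$. As $u$ is an isomorphism away from the origin, Mayer--Vietoris shows that its restriction $f_q$ is an equivalence.

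\step{2}{All $f_q$ are equivalences.}
We have $(\PP^1,H)=\boxx$. Suppose that $(\PP^q,H)\to\Spec k$ is an equivalence, and let $B$ be the smooth blow-up of $(\PP^{q+1},H)$ at a rational point of $H$. Over an affine chart around that point the blow-up is $f_q$, so it is an equivalence by Step 1 and Mayer--Vietoris. Projection from the point makes $\ul B$ a $\PP^1$-bundle over $\PP^q$. The exceptional divisor is a section, and the strict transform of $H$ is the preimage of a hyperplane. Thus $B$ is a $\boxx$-bundle over $(\PP^q,H)$, and $(\PP^{q+1},H)\to\Spec k$ is an equivalence. The claim follows by induction.

\step{3}{General case.}
Let $Y'\to Y$ be a smooth blow-up. Working Zariski locally, we may assume that $Y$ has coordinates and that the center has ideal
\[
\mathfrak b=(x_1,\dots,x_p,y_1,\dots,y_q),\qquad p\geq1,
\]
where the $x_i$ are boundary coordinates and the $y_j$ are not. If $q=0$, we have a log blow-up. If $p=1$ and $q\geq1$, we apply Lemma \ref{excision} to $f_q$.

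In general, let $Y_1\to Y$ be the log blow-up of $\mathfrak a=(x_1,\dots,x_p)$, and let $Y_2$ be the blow-up of $\mathfrak{ab}$, with interior $Y^\circ$. Then $Y_2\to Y_1$ is the blow-up of $\mathfrak b\cO_{Y_1}$. On the $i$th chart this ideal is $(x_i,y_1,\dots,y_q)$, so $Y_2\to Y_1$ is an equivalence by the case $p=1$. Also $Y_2\to Y'$ is the blow-up of $\mathfrak a\cO_{Y'}$. Up to an invertible factor, this is the ideal of the intersection of the strict transforms of the divisors $x_i=0$. So $Y_2\to Y'$ is a log blow-up. Since $Y_2\to Y_1\to Y$ and $Y_2\to Y'$ are equivalences, so is $Y'\to Y$.
\end{proof}

\section{The blow-up topology}\label{sec:topology}

In this section and the next, $k$ admits resolution of singularities. We introduce the topology $\tau$ and use it to show that $\omega^*$ preserves negligible complexes.

\subsection{Standard blow-ups}

\begin{df}
A \emph{standard blow-up} of $T\in lSm/k$ is a composite $T'\to T_1\to T$, where $T_1$ is an snc log blow-up of $T$ and $T'\to T_1$ is a finite composite of smooth blow-ups. Let $\tau$ be the topology on $lSm/k$ generated by the dividing Nisnevich covers and the standard blow-ups.
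\end{df}

A standard blow-up is an isomorphism on interiors, hence a monomorphism in $lSm/k$. It is an equivalence by Proposition \ref{blowup}.

\begin{lem}\label{extend}
Let $T\in lSm/k$. Each of the following holds for a suitable standard blow-up $T'\to T$.
\begin{enumerate}
\item A given section over $T^\circ$ of a proper morphism $S\to\ul T$ extends to a $\ul T$-morphism $\ul{T'}\to S$.
\item A given morphism $T^\circ\to X^\circ$, with $X\in lSm/k$ proper, extends to $T'\to X$.
\item A given $W\in\Cor(T^\circ,X)$, with $X\in Sm/k$ proper, lies in $\lCor(T',X)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose an snc log blow-up $T_1$ of $T$, and apply (R2), on each component, to the closure of the section in $S\times_{\ul T}\ul{T_1}$. Part (2) is the case $S=\ul T\times\ul X$.

For (3), we use flattening in the following form \cite[I, Corollaire 5.7.10]{RG}: if a morphism of finite type to a noetherian scheme is quasi-finite over an open subset, then its strict transform under some blow-up with center outside that subset is quasi-finite. This gives a blow-up $S\to\ul T$ with center in $\partial T$ such that the closure of the support of $W$ in $S\times X$ is quasi-finite, hence finite, over $S$. Choose $\ul{T'}\to S$ as in (1). The closure in $\ul{T'}\times X$ is closed in the base change, so it is finite over $\ul{T'}$, and (C1) applies.
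\end{proof}

Applying (1) to fiber products of underlying schemes gives two facts. Any two standard blow-ups of $T$ are dominated by a third. If $T'\to T$ is a standard blow-up, then any morphism $T_1\to T$ lifts to $T'$ after a standard blow-up of $T_1$.

\begin{prop}\label{vanishing}
A presheaf on $lSm/k$ with zero $\tau$-sheafification is negligible. Hence every $\tau$-local isomorphism of presheaves is an equivalence.
\end{prop}
\begin{proof}
Call a section \emph{torsion} if it vanishes on some standard blow-up. By the two facts above, the torsion sections of any presheaf form a subpresheaf, and $\Lambda(T)/\Lambda(T')$ is torsion for every standard blow-up $T'\to T$. This quotient is also negligible, being the cone of an equivalence. Every torsion presheaf is a quotient of a direct sum of such presheaves, and the kernel is again torsion. Iterating, we find from Lemma \ref{formal}(1) that torsion presheaves are negligible.

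Now let $F$ have zero $\tau$-sheafification. By Lemma \ref{formal}(1) and Zorn's lemma, it has a maximal negligible subpresheaf $F'$. Then $F/F'$ has no nonzero negligible subpresheaf. In particular, a section of $F/F'$ that is torsion, or that vanishes on a dividing Nisnevich cover, is zero. The generating covers of $\tau$ are stable under pullback up to refinement, so $F/F'$ is $\tau$-separated. Its $\tau$-sheafification is zero, and therefore $F=F'$.
\end{proof}

\subsection{Nisnevich covers of the interior}

\begin{lem}\label{covers}
Let $\{V_i\to U\}$ be a Nisnevich cover in $Sm/k$. For every $T\in lSm/k$, every morphism $T^\circ\to U$ lifts, $\tau$-locally on $T$, to some $V_i$.
\end{lem}
\begin{proof}
The covers with this property are stable under base change and composition. It is thus enough to treat Zariski covers and the covers $\{U-Z,V\}$, where $Z\subset U$ is closed and $V\to U$ is \'etale and an isomorphism over $Z$, since these generate the Nisnevich topology \cite[\S3, Proposition 1.4]{MV}. We may assume that $\ul T=\Spec A$ and $T^\circ=\Spec A[1/\pi]$ for some $\pi\in A$.

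\step{1}{Zariski covers.}
Refine the induced cover of $T^\circ$ by principal open subsets $D(a_0),\dots,D(a_n)$. By Lemma \ref{extend}(2), the morphism $[a_0:\dots:a_n]\colon T^\circ\to\PP^n$ extends to a standard blow-up $T'$. The preimages of the standard charts cover $T'$, and their interiors are the $D(a_i)$.

\step{2}{The covers $\{U-Z,V\}$.}
By Step 1 we may shrink $U$ around a point of $Z$. Near the point above it, $V$ is standard \'etale \cite[18.4.6]{EGA}. So we may assume that $U=\Spec B$ and that $V$ has an open subscheme $\Spec\,(B[t]/f)[1/g]$ containing the preimage of $Z$, where $f,g\in B[t]$. Translating $t$ by an element of $B$, we arrange that $t$ vanishes on this preimage. Then $f(0)$ vanishes on $Z$, while $f'(0)$ and $g(0)$ are invertible along $Z$. After shrinking $U$ and rescaling $f$ and $g$, we have $f'(0)=g(0)=1$.

Regard $f$ and $g$ as polynomials over $A[1/\pi]$. For large $N$, put $b=\pi^{-N}f(0)$. Then
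\[
\varphi(s):=\pi^{-N}f(\pi^Ns)\in b+s+\pi A[s],
\qquad
\psi(s):=g(\pi^Ns)\in1+\pi A[s].
\]
Extend $b$ to a morphism $T'\to\PP^1$ on a standard blow-up. We construct a lift on the interior of a strict Nisnevich neighborhood of each $\xi\in T'$. For $\xi\in T^\circ$, the given cover provides one. For $\xi\in\partial T'$ we have $\pi(\xi)=0$, and there are two cases.

If $b(\xi)=\infty$, then $f(0)$ is invertible on the interior of the neighborhood $\{b\neq0\}$, and this interior maps to $U-Z$. Otherwise $b$ is regular on a neighborhood of $\xi$, and $\varphi$ and $\psi$ reduce at $\xi$ to $b(\xi)+s$ and $1$. In the affine line over this neighborhood, the subscheme $\{\varphi=0,\ \varphi'\psi\neq0\}$ is then a Nisnevich neighborhood of $\xi$. On its interior, $t=\pi^Ns$ defines a lift to $V$.
\end{proof}

\begin{prop}\label{omega}
If $G$ is a negligible complex on $Sm/k$ or on $Cor/k$, then $\omega^*G$ is negligible on $lSm/k$.
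\end{prop}
\begin{proof}
It suffices to check the generators listed in (M5). If $G$ is a presheaf with zero Nisnevich sheafification, then $\omega^*G$ has zero $\tau$-sheafification by Lemma \ref{covers}, and Proposition \ref{vanishing} applies. The functor $\omega^*$ takes the map represented by $U\times\A^1\to U$ to an equivalence, by Construction \ref{scaling} and Lemma \ref{formal}(2).
\end{proof}

\section{Forgetting log transfers}\label{sec:transfers}

The results so far produce equivalences in $\ldaeff$. We now transport them to $\ldmeff$.

\subsection{Failure of the Ore condition}
One cannot repeat the proof of Proposition \ref{vanishing} on $lCor/k$, because a log correspondence need not lift to a blow-up of its target.

\begin{exm}\label{ore}
Let $T=\A_\N$ with coordinate $t$, let $Y=\A_\N\times\A^1$ with coordinates $(x,y)$, and let $Y'$ be the smooth blow-up of the origin. The correspondence $W=\{x=t,\ y^2=t\}$ lies in $\lCor(T,Y)$. Here $\widetilde W=\Spec k[y]$, with log structure generated by $y^2$. The origin of $\widetilde W$ maps to a point of $Y'$ where $y$ is an equation of the exceptional divisor, hence a section of $\cM_{Y'}$. Since $y$ is not a unit times a power of $y^2$, we have $W\notin\lCor(T,Y')$. Blowing up the smooth curve $T$ changes nothing.
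\end{exm}

\subsection{Invariance of representable presheaves}

\begin{prop}\label{cube}
For every $Y\in lSm/k$, the projection $\Zltr(Y\times\boxx)\to\Zltr(Y)$ is an equivalence of presheaves on $lSm/k$.
\end{prop}
\begin{proof}
Let $x$ be the coordinate on $\A^1$. For $T\in lSm/k$, let $P(T)$ be the free $\Lambda$-module on the prime correspondences $W$ from $T^\circ$ to $Y^\circ\times\A^1$ whose first projection lies in $\lCor(T,Y)$. We single out two submodules by conditions on the second projection $W_x$.
\begin{itemize}
\item $L(T)$ is spanned by the $W$ with $W_x\in\lCor(T,\boxx)$. By (C2), $L=\Zltr(Y\times\boxx)$.
\item $P_\infty(T)$ is spanned by the $W$ such that $W_x$ avoids $0$ and lies in $\lCor(T,\PP^1-0)$. By (C1), this means that $1/x$ is a regular function on $\widetilde W$.
\end{itemize}
All three are subpresheaves of $\omega^*\Ztr(Y^\circ\times\A^1)$ on $lSm/k$. Indeed, pullback preserves effective cycles and commutes with the projections, and an effective cycle is a log correspondence if and only if its components are.

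The scaling homotopy $h$ of Construction \ref{scaling} preserves $P$. By Lemma \ref{formal}(2), $P\to\Zltr(Y)$ is an equivalence. It remains to show that $P/L$ is negligible.

\step{1}{The injection $P_\infty/(P_\infty\cap L)\to P/L$ is $\tau$-locally surjective.}
Let $W\in P(T)$ be prime. By Lemma \ref{extend}(3) applied to $W_x$, after a standard blow-up of $T$ the function $x$ extends to a morphism $\widetilde W\to\PP^1$. By (C3) we may assume, working locally, that this morphism avoids $0$ or avoids $\infty$. In the first case $W\in P_\infty(T)$, and in the second $W\in L(T)$.

\step{2}{If $W\in(P_\infty\cap L)(T)$ and $a\in\cO(T^\circ)$, then $aW$ lies in $L$ locally for $\tau$.}
We may take $W$ prime. Then $x$ defines a morphism of log schemes $\widetilde W\to\boxx-0$, and $1/x$ is a section of the log structure of the target. By (C3) we may assume that there is an $m\in\cM_T(T)$ such that $mx$ is a unit on $\widetilde W$. In other words,
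\[
mW\in\lCor(T,Y\times\Gm).
\]
By Lemma \ref{extend}(2) we may also assume that $b=a/m\in\cO(T^\circ)$ extends to a morphism $T\to\boxx$. By (C2), the cycle $(mW,b)$ lies in $\lCor(T,Y\times\Gm\times\boxx)$. Multiplication $\Gm\times\boxx\to\boxx$ is a morphism of log schemes, and it takes this cycle to $b(mW)=aW$. Hence $aW\in L(T)$.

\step{3}{Conclusion.}
Let $R$ be the $\tau$-sheafification of $P/L$. By Step 1 and Proposition \ref{vanishing}, the canonical maps $P/L\to R$ and
\[
j\colon P_\infty/(P_\infty\cap L)\to R
\]
are equivalences. By Step 2, the composite of $h\colon\Lambda(\boxx)\otimes P_\infty\to P$ with $P\to R$ descends to a map
\[
\bar h\colon\Lambda(\boxx)\otimes\bigl(P_\infty/(P_\infty\cap L)\bigr)\to R.
\]
We have $\bar h_1=j$, and $\bar h_0=0$ because $h_0$ takes values in $L$. By Lemma \ref{formal}(2), the isomorphism $j$ of $\ldaeff$ is zero. Thus $R$ and $P/L$ are negligible.
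\end{proof}

\begin{thm}\label{forget}
A complex of presheaves with log transfers is negligible on $lCor/k$ if and only if it is negligible on $lSm/k$.
\end{thm}
\begin{proof}
Forgetting transfers is exact and preserves sums. It preserves complexes with acyclic sheafification, and by Proposition \ref{cube} it takes the cones of the projections to negligible complexes. This proves the ``only if'' part.

Conversely, suppose that $F$ has log transfers and is negligible on $lSm/k$. Choose an equivalence $F\to E$ on $lCor/k$ with $E$ local. By the first part, $E$ is negligible on $lSm/k$. It is also local there, so it is acyclic by (M1). Hence $F$ is negligible on $lCor/k$.
\end{proof}

\section{Comparison with Voevodsky's motives}\label{sec:comparison}

We now prove Theorem \ref{main}.

\subsection{\texorpdfstring{$\A^1$}{A1}-local objects}
Here $k$ is any perfect field.

\begin{proof}[Proof of Theorem \ref{main}\textup{(1)}]
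For a local complex $G$ on $Cor/k$, the counit $\omega_\sharp\omega^*G\to G$ is the identity. So $R\omega^*$ is fully faithful. Moreover, $\omega^*G$ is $\A^1$-local, because $(Y\times\A^1)^\circ=Y^\circ\times\A^1$.

Conversely, represent an $\A^1$-local object by a local complex $E$ on $lCor/k$. For every $Z$, it inverts $\A^1\times Z\to\boxx\times Z$. The log scheme $\boxx$ is the union of the open subsets $\A^1$ and $\boxx-0\cong\A_\N$, which meet in $\Gm$. By Mayer--Vietoris, $E$ inverts $\Gm\times Z\to\A_\N\times Z$.

We claim that $E$ inverts $Y^\circ\to Y$ for all $Y\in lSm/k$. Passing to a log blow-up and working Zariski locally, we may assume that $Y$ has coordinates. Lemma \ref{excision}, applied to $\Gm\to\A_\N$, then lets us remove the zero loci of the boundary coordinates one at a time. This proves the claim, which says that $E\to\omega^*\omega_\sharp E$ is a quasi-isomorphism. The complex $\omega_\sharp E$ is local by (M2) and (M5). Hence $E\cong R\omega^*\omega_\sharp E$.
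\end{proof}

\subsection{Motives of proper log schemes}
From now on $k$ admits resolution of singularities. The following lemma is classical, cf.\ \cite[Corollary 3.5.5]{Voe}.

\begin{lem}\label{generation}
In $\daeff$ and in $\dmeff$, the motive of every $U\in Sm/k$ lies in the thick subcategory $\mathcal P$ generated by the motives of smooth proper schemes.
\end{lem}
\begin{proof}
Homotopy purity \cite[\S3, Theorem 2.23]{MV} gives the following. If $Z\subset U$ is smooth and closed with trivial normal bundle of rank $c$, then the cone of $M(U-Z)\to M(U)$ is a direct summand of $M(Z)\otimes M(\PP^1)^{\otimes c}$. Note that $\mathcal P$ is stable under tensoring with $M(\PP^1)$.

We argue by induction on $\dim U$, for $U$ connected. Let $V\subset U$ be a dense open subset. Since $k$ is perfect, $U-V$ has a stratification by smooth schemes of smaller dimension with trivial normal bundles. So the cone of $M(V)\to M(U)$ lies in $\mathcal P$. Whether $M(U)$ lies in $\mathcal P$ thus depends only on the birational class of $U$. By (R1), applied to a projective model, this class contains a smooth proper scheme.
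\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(2)} and \textup{(3)}]
By Proposition \ref{omega} and Theorem \ref{forget}, the functor $\omega^*$ preserves equivalences, both without and with transfers. In both cases $R\omega^*$ is therefore computed by $\omega^*$ on arbitrary complexes. In particular, it preserves sums.

\step{1}{Smooth proper schemes.}
Let $X\in Sm/k$ be proper. The unit for $M(X)\in\ldmeff$ is the inclusion
\[
\Zltr(X)\to\omega^*\Ztr(X).
\]
It is $\tau$-locally surjective by Lemma \ref{extend}(3). By Proposition \ref{vanishing} and Theorem \ref{forget}, it is an isomorphism in $\ldmeff$.

\step{2}{Proper log schemes.}
Let $X\in lSm/k$ be proper. The inclusion $\Lambda(X)\to\omega^*\Lambda(X^\circ)$ is $\tau$-locally surjective by Lemma \ref{extend}(2). By Proposition \ref{vanishing},
\[
M(X)\cong\omega^*M(X^\circ)\quad\text{in }\ldaeff.
\]
In particular, $\omega^*M(X_1)\cong M(X_1)$ for every proper $X_1\in Sm/k$. Lemma \ref{generation}, applied to $X^\circ$, now shows that $M(X)$ lies in the thick subcategory of $\ldaeff$ generated by these $M(X_1)$. By (M3), the same is true in $\ldmeff$. The objects on which the unit is invertible form a thick subcategory, so (2) follows from Step 1.

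\step{3}{The essential image.}
Since $R\omega^*$ is fully faithful and preserves sums, its essential image is a localizing subcategory. It contains $\ldmeffprop$ by (2). By Lemma \ref{generation}, it is generated by the objects $R\omega^*M(X)\cong M(X)$ with $X\in Sm/k$ proper, and these lie in $\ldmeffprop$. This proves (3).
\end{proof}

\begin{rmk}
Omitting Section \ref{sec:transfers} and Step 1 gives a proof of Theorem \ref{main} for $\ldaeff$ and $\daeff$. This is the linear, effective form of Park's comparison \cite{Par25}.
\end{rmk}

\end{document}
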